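\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newcommand{\ra}{\rightarrow}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}

\title{Embedding pointed curves of any genus in K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $S$ be a complex K3 surface, $D\subset S$ a smooth ample curve of genus $g\ge2$, and $R\subset S$ a smooth rational curve meeting $D$ transversally in $n\ge1$ points. Put $L=\cO_S(D)$ and assume that
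$$\Lambda_{g,n}=\begin{array}{r|cc} & L & R\\ \hline L & 2g-2 & n\\ R & n & -2\end{array}$$
is primitive in $\Pic(S)$. The triples $(S,D,R)$ have an irreducible moduli space $\cP_{g,n}$ of dimension $18+g$. Hassett and Tschinkel \cite{HT} introduced the morphisms
$$\varphi_{g,n}:\cP_{g,n}\ra\cM_{g,n}/\fS_n,\qquad
\widehat\varphi_{g,n}:\cP_{g,n}\ra(\cM_{g,n}\times\cM_{0,n})/\fS_n .$$
The first records $(D;D\cap R)$. The second, defined for $n\ge3$, also records $(R;D\cap R)$. They asked for the degrees when source and target have equal dimension, that is, for $2g+n=21$ and $g+n=12$ respectively. In genus seven they obtained, with Kresch, the degrees $71$ and $1$. Their main theorem attaches a unique lattice polarized K3 surface to a general tetragonal curve of genus seven with seven marked points.

We study these morphisms in every genus and prove the following.
\begin{itemize}
\item The general nonempty fiber of $\varphi_{g,n}$ has dimension $\max(0,21-2g-n)$, except for six pairs $(g,n)$, where it is one larger (Theorem~\ref{theo:rank}). So a general pointed curve is in the image if and only if
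$$2g+n\le21,\qquad (g,n)\ne(8,3),(8,5),(9,2),(10,1).$$
\item The morphism $\widehat\varphi_{g,n}$ has degree one whenever $g+n=12$. It is birational onto its image if and only if $g+n=12$ or $g+n\ge14$ (Theorem~\ref{theo:unique}).
\item The tetragonal theorem holds in each genus $2\le g\le11$, with $14-g$ marked points, and the surface is unique among all K3 surfaces (Theorem~\ref{theo:tetra}).
\item The morphism $\varphi_{g,n}$ is birational only for $(g,n)=(9,3)$ (Theorem~\ref{theo:degree}).
\end{itemize}
This settles the question for $\widehat\varphi$. For $\varphi$, counting a non-dominant map as having degree zero, we get
$$\begin{array}{r|ccccc} g & 2,\ldots,6 & 7 & 8 & 9 & 10\\ \hline
\deg\varphi_{g,21-2g} & \ge2 & 71 & 0 & 1 & 0\end{array}$$
where $71$ is taken from \cite{HT}. We do not find the exact degrees for $g\le6$. For $g\le10$ and $g=12$, we also leave open whether the generically finite maps $\varphi_{g,n}$ with $2g+n>21$ are generically injective.

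The proofs rest on bounds for spaces of twisted logarithmic one-forms. We degenerate $S$ to a union of two rational surfaces and count residues. No machine computation is used.

\section{Geometric background}

For polarized K3 surfaces of genus $\gamma$ with no further structure, the map from pairs (surface, hyperplane section) to $\cM_\gamma$ is well understood. It is birational for $\gamma=11$ \cite{Mu96} and birational onto its image for $\gamma\ge13$ \cite{CLM}. Feyzbakhsh \cite{Fe} reconstructs every surface of Picard rank one in these genera, and Barros \cite{Ba} applies the genus eleven correspondence to irreducible nodal curves. Our surfaces fill Noether--Lefschetz loci, along which generic statements can fail. We shall need the two exceptional genera.

\begin{theo}[Mukai \cite{Mu88,Mu92}; see \cite{Be}]\label{theo:mukai}
The map to $\cM_\gamma$ is not dominant for $\gamma=10$ and not generically finite for $\gamma=12$. Hence, by semicontinuity, an effective primitive class $\Gamma$ on a K3 surface satisfies $H^0(\Omega^1_S(\Gamma))\ne0$ if $\Gamma^2=18$, and $H^1(\Omega^1_S(\Gamma))\neq0$ if $\Gamma^2=22$.
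\end{theo}

Our uniqueness statements use a result of Arbarello, Bruno and Sernesi.

\begin{theo}[{\cite[Thm.~3]{ABS}}]\label{theo:abs}
A smooth canonical curve $C$ of genus at least $11$ and Clifford index at least $3$ satisfies $H^1(\mathcal I_C^2(k))=0$ for all $k\ge3$.
\end{theo}

Let $\cF_{g,n}$ be the moduli space of triples $(S,L,R)$ as in the introduction. It is irreducible of dimension $18$ \cite{Do}. We use Saint-Donat's criteria for linear systems \cite{SD} freely.

\begin{lemm}\label{lemm:rank2}
Suppose that $\Pic(S)=\Lambda_{g,n}$ and that $L$ is effective. Then $L$ is nef if and only if $R$ is the class of a smooth rational curve. In this case $L$ is ample and basepoint free.
\end{lemm}
\begin{proof}
The discriminant of a rank two sublattice is divisible by $n^2+4g-4$. Thus $|L\cdot\delta|\ge n$ for each $(-2)$-class $\delta$, and no isotropic class has degree one. So $L$ is interior to a Weyl chamber having $R$ as a simple root. In rank two only one chamber has $R$ as a simple root.
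\end{proof}

\begin{lemm}\label{lemm:rank3}
Let $E$ be the fiber of an elliptic fibration of $S$. Let $L$ satisfy $L^2=2g-2>0$ and $L\cdot E=k\ge3$, and be positive on all fiber components. Suppose that $\Pic(S)$ has rank three and discriminant at least $2k^2$, and that $\langle L,E\rangle$ is primitive. Then $L$ is ample and basepoint free.
\end{lemm}
\begin{proof}
For a class $\delta$ put $x=E\cdot\delta$ and $y=L\cdot\delta$. The Gram determinant of $L,E,\delta$ is
\begin{equation}\label{eqn:gram}
-k^2\delta^2+2kxy-(2g-2)x^2 .
\end{equation}
If $\delta$ is a $(-2)$-curve with $y\le0$, or is isotropic with $y=1$, this is less than $2k^2$. It therefore vanishes, and $\delta\in\langle L,E\rangle$. In the first case $\delta=L-(g/k)E$, so $g\ge3$ and $y=g-2>0$. In the second case $\langle L,E\rangle$ is unimodular. Both are impossible.
\end{proof}

\section{The K3 surfaces through a pointed curve}

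Throughout, $x_+=\max(x,0)$ and
$$c=2g+n-21,\qquad \Gamma=L+R,\qquad \gamma=g+n-1,$$
so that $\Gamma^2=2\gamma-2$ and $\Gamma\cdot R=n-2$. Put $\epsilon=1$ if $(g,n)$ is one of
$$(8,3),\ (9,2),\ (10,1),\qquad (8,5),\ (9,4),\ (10,3),$$
and $\epsilon=0$ otherwise.

\begin{theo}\label{theo:rank}
For all $g\ge2$ and $n\ge1$, the general nonempty fiber of $\varphi_{g,n}$ has dimension $(21-2g-n)_++\epsilon$.
\end{theo}

The main step is the following bound, proved in Section~\ref{S:comp}. Write
$$\cG=\Omega^1_S(\log R)\otimes L .$$

\begin{prop}\label{prop:bound}
A general member of $\cF_{g,n}$ satisfies $h^0(\cG)\le c_++\epsilon$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:rank}]
Deformations of $(S,D,R)$ are governed by the complex $T_S(-\log R)\ra N_{D/S}$, and those of $(D;D\cap R)$ by $T_S(-\log R)|_D\ra N_{D/S}$. As in \cite[\S7]{HT}, this gives
\begin{equation}\label{eqn:kernel}
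\ker d\varphi_{g,n}=H^1(T_S(-\log R)\otimes L^{-1})=H^1(\cG)^\vee .
\end{equation}
The same holds if $D$ is tangent to $R$, or if $(D;D\cap R)$ is a singular stable curve. Consider the exact sequences
\begin{gather}
0\ra\Omega^1_S(L)\ra\cG\ra\cO_{\bP^1}(n)\ra0,\label{eqn:res}\\
0\ra\cG\ra\Omega^1_S(\Gamma)\ra\cO_{\bP^1}(n-4)\ra0.\label{eqn:pull}
\end{gather}
Since $\chi(\Omega^1_S(L))=2g-22$, the first gives $\chi(\cG)=c$. Also $H^2(\cG)=0$, because $S$ has no vector fields. By generic smoothness the general fiber has dimension $h^0(\cG)-c$.

It remains to show that $h^0(\cG)\ge c_++\epsilon$, which is clear when $\epsilon=0$. Apply Theorem~\ref{theo:mukai} to \eqref{eqn:pull}. The first three exceptional pairs have $\gamma=10$, $n\le3$ and $c\le0$, and we get $h^0(\cG)\ge1$. The other three have $\gamma=12$, $n\ge3$ and $c\ge0$, and we get $h^1(\cG)\ge1$.
\end{proof}

\section{Extension of Mukai's theorem to reducible curves}

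\begin{theo}\label{theo:unique}
Let $g\ge2$.
\begin{itemize}
\item For $n\ge3$, the morphism $\widehat\varphi_{g,n}$ is birational onto its image if and only if $g+n=12$ or $g+n\ge14$. It is birational when $g+n=12$.
\item If $g=11$ or $g\ge13$, then $\varphi_{g,n}$ is birational onto its image for all $n\ge1$.
\end{itemize}
\end{theo}

We use a vanishing statement, proved in Section~\ref{SS:regular}.

\begin{lemm}\label{lemm:regular}
Let $d\ge1$, and let $\gamma=11$ or $\gamma\ge13$. A general $(S,\Gamma,R)\in\cF_{\gamma,d}$ satisfies $H^1(\Omega^1_S(\Gamma))=0$.
\end{lemm}

For smooth curves the next result is contained in \cite{CDS}, and the comparison of quadrics in its proof is standard in extension theory. We need it for reducible curves.

\begin{prop}\label{prop:extend}
Let $\Gamma$ be an ample class of genus $\gamma\ge11$ on a K3 surface $S$. Assume that $H^1(\Omega^1_S(\Gamma))=0$ and that $S$ has no elliptic curve of $\Gamma$-degree at most four. Let $C\in|\Gamma|$ be reduced. Then every embedding of $C$ in a K3 surface $S'$ extends to an isomorphism $S\simeq S'$.
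\end{prop}
\begin{proof}
The class $\Gamma$ embeds $S$ in $\bP^\gamma$ as a projectively normal surface whose ideal is generated by quadrics. Its smooth hyperplane sections $C_0$ have Clifford index at least three; see \cite{SD} and the proof of \cite[Thm.~4.1]{To}. Let $N$ be the normal bundle of $S$.

By Theorem~\ref{theo:abs}, for $k\ge3$ each section of $N^\vee(k)|_{C_0}$ comes from an equation of $C_0$, hence from an equation of $S$. So $H^1(N^\vee(k-1))\ra H^1(N^\vee(k))$ is injective. Serre vanishing and duality give
$$H^1(N(-k))=0\qquad(k\ge2).$$
Choose coordinates $x_1,\ldots,x_\gamma,t$ with $C=S\cap\{t=0\}$. As $H^1(T_S(-1))=0$, the $\gamma+1$ partial derivatives form a basis of $H^0(N(-1))$. The linear multiples of a nonzero section of $N(-2)$ would fill this space. That is impossible, since $N(-1)$ is globally generated of rank greater than one. Restricting to $C$, we conclude that
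\begin{equation}\label{eqn:normal}
H^0(N_C(-1))=H^0(N(-1)),\qquad H^0(N_C(-2))=0 .
\end{equation}

Let $A=\C[x]/I$ be the canonical ring of $C$. The surface $S$ has equations $q+t\,l(q)+t^2b(q)$, for $q\in I_2$. On $S'$ the curve $C$ is nef and big, as $\omega_C$ is ample. By vanishing, its section ring $A'$ is a flat deformation of $A$ over $\C[t]$. It has equations $q+t\,l'(q)+t^2b'(q)$ with $l'\in H^0(N_C(-1))$.

By \eqref{eqn:normal}, $l'$ is a combination of $l$ and the $\partial/\partial x_i$. After a substitution $x\mapsto x+tv$ we have $l'=\kappa l$, with $\kappa\in\C$. Two lifts of one first-order deformation differ by a normal field, so $b'-\kappa^2b\in H^0(N_C(-2))=0$. Since $\mathrm{Proj}\,A'$ is birational to $S'$, it is not a cone, and $\kappa\ne0$. Hence $\mathrm{Proj}\,A'\simeq S$, compatibly with $C$. Finally, a birational morphism of K3 surfaces is an isomorphism.
\end{proof}

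\begin{proof}[Proof of Theorem~\ref{theo:unique}]
The kernel of $d\widehat\varphi_{g,n}$ is $H^1(T_S(-\Gamma))$. It is nonzero for $\gamma\le10$ by Riemann--Roch, and for $\gamma=12$ by Theorem~\ref{theo:mukai}.

In the other cases take $(S,D,R)$ very general. Then $(S,\Gamma,R)$ is very general in $\cF_{\gamma,n-2}$. An elliptic curve of $\Gamma$-degree $y$ satisfies $y^2\ge(n-2)^2+4\gamma-4>16$. By Lemma~\ref{lemm:regular} and Proposition~\ref{prop:extend}, the nodal curve $D\cup R$ determines $(S,D,R)$. Dominance for $g+n=12$ follows from the dimensions.

If $g=11$ or $g\ge13$, the same results applied to $L$ show that $D$ determines $(S,D)$. The surface has finitely many smooth rational curves of degree $n$, and a general $D$ avoids their mutual intersections. So $D\cap R$ determines $R$.
\end{proof}

\section{Tetragonal curves with $14-g$ marked points}

\begin{theo}\label{theo:tetra}
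Let $2\le g\le11$ and $n=14-g$. Let $\pi:D\ra R=\bP^1$ be a general cover of degree four and genus $g$, and let $p_1,\ldots,p_n\in D$ be general. The nodal curve obtained by gluing $p_i$ to $\pi(p_i)$ embeds in a K3 surface, and the embedding is unique up to isomorphism. The surface has lattice polarization
$$\Lambda'=\begin{array}{r|ccc} & L&E&R\\ \hline L&2g-2&4&n\\ E&4&0&1\\ R&n&1&-2\end{array}$$
where $E$ is the fiber of an elliptic fibration extending $\pi$.
\end{theo}

For $g=7$ the class $L-E$ gives the quartic model, and we recover \cite[Thm.~9]{HT}. The following lemma is proved in Section~\ref{SS:elliptic}.

\begin{lemm}\label{lemm:tetra}
There is a K3 surface with Picard lattice $\Lambda'$ on which $E$ is nef, $R$ is a smooth rational curve, and $H^1(\Omega^1_S(\Gamma))=0$.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{theo:tetra}]
The discriminant of $\Lambda'$ is $146-10g\ge36$. A $(-2)$-class orthogonal to $E$ would give the value $32$ in \eqref{eqn:gram}, so all fibers are irreducible. By Lemma~\ref{lemm:rank3}, $L$ is ample and basepoint free. Since $n\ge3$, the class $\Gamma$ is ample as well.

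We have $\Gamma^2=24$ and $\Gamma\cdot E=5$. Suppose $\delta$ is an elliptic curve with $y=\Gamma\cdot\delta\le4$, so that $x=E\cdot\delta\ge1$. The Gram determinant of $\Gamma,E,\delta$ is $10xy-24x^2$. This is nonzero and at most $16$, which is impossible.

Thus Proposition~\ref{prop:extend} applies to $D\cup R$ on a very general deformation of $(S,\Lambda')$. The triples $(S,D,R)$ depend on $17+g$ parameters, and they map generically injectively to the space of $n$-pointed covers. That space is irreducible of dimension $2g+3+n=17+g$, so the map is dominant.
\end{proof}

\section{Cohomology computations}\label{S:comp}

By Lemma~\ref{lemm:rank2} and semicontinuity, it suffices to check Proposition~\ref{prop:bound} on one triple with $L$ effective, $R$ smooth and $\langle L,R\rangle$ primitive. For $g=11$ and $g\ge13$ it follows from Lemma~\ref{lemm:regular} and \eqref{eqn:res}. The other genera are treated in Sections~\ref{SS:scroll}--\ref{SS:small}.

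\subsection{Generalities}
Let $Y_1,Y_2$ be smooth rational surfaces containing the same smooth elliptic curve $J$ as an anticanonical divisor, with $N_{J/Y_1}\otimes N_{J/Y_2}$ trivial. Put $X_0=Y_1\cup_JY_2$. A \emph{class} is a pair $(\beta_1,\beta_2)\in\Pic(Y_1)\oplus\Pic(Y_2)$ with $\beta_1\cdot J=\beta_2\cdot J$. It \emph{glues} to a line bundle if $\beta_1|_J\simeq\beta_2|_J$.

\begin{lemm}\label{lemm:smooth}
Let $\Lambda\subset\Pic(X_0)$ be a hyperbolic lattice such that every homomorphism $\Lambda\ra\bZ$ is intersection with a class. Then $X_0$ has a smoothing over a disc, with smooth total space, to which $\Lambda$ extends, and whose very general fiber is a K3 surface $S$ with $\Pic(S)=\Lambda$. Moreover:
\begin{itemize}
\item a member of $\Lambda$ that is nef on $X_0$ is nef on $S$;
\item let $R_1\cup R_2$ be a tree of rational curves which is a Cartier divisor with class in $\Lambda$, with $R_i\subset Y_i$ smooth and transverse to $J$. Then it deforms to a smooth rational curve $R\subset S$.
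\end{itemize}
\end{lemm}
\begin{proof}
By Friedman \cite[Thm.~5.10]{Fr}, the smoothing component of the versal deformation is smooth. The singular fibers lie over a smooth divisor, and a transverse disc has smooth total space. A line bundle extends over the zero locus of one function, the image of its Chern class in the rank one bundle with fibers $H^2(\cO)$. Along the discriminant, the differential of this function is given by the Chern class in $H^1(X_0,\Omega^1(\log))$; see \cite{KN} for logarithmic deformations. For a basis of $\Lambda$ these classes are independent, since their cup products are the intersection numbers.

So $\Lambda$ extends over a submanifold transverse to the discriminant, and we take a very general disc in it. Classes define integral cohomology classes on $X_0$, and hence on $S$. Thus $\Lambda$ is primitive, and $\Pic(S)=\Lambda$. Nefness follows by specializing curves. Finally, $H^1(\cO_{X_0}(R_1\cup R_2))=0$ by duality, because the curve is connected and reduced, so its equation extends.
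\end{proof}

In the models below $L^{-1}$ has no sections on either component, so $L$ is effective on $S$. Relative logarithmic forms give a vector bundle $\cG_0$ on $X_0$ which is a limit of $\cG$, so that
$$h^0(\cG)\le h^0(\cG_0),\qquad \cG_0|_{Y_i}=\Omega^1_{Y_i}(\log(J+R_i))\otimes L .$$
The two halves $\alpha_1,\alpha_2$ of a section have opposite residues along $J$. If these vanish, then $\alpha_1$ and $\alpha_2$ have the same pull-back to $J$. The same remarks apply without $R$.

\subsection{Unions of two scrolls}\label{SS:scroll}
This degeneration is due to Ciliberto, Lopez and Miranda \cite{CLM}. Logarithmic forms on it are used for nodal curves in \cite{CFGK}. Assume that
$$n\ge g,\qquad g+n\le44,\qquad\text{and either } g\le5\text{ or }g+n\ge16 .$$

We first choose an integer $j$, weakly between $5-g$ and $\gamma-15$, with
$$0\le j\le m\le14,\qquad m:=n-g-2j.$$
Let $j_0$ be the least nonnegative integer in that interval, and take $j=\max(j_0,\lceil(n-g-14)/2\rceil)$. The case $j=0$ is clear. If $j=j_0>0$, then $j\le5-g$ and $j\le g+n-16$, so $m\ge11-g\ge j$. If $j>j_0$, then $m\in\{13,14\}$, $j\le13$, and $j\le n-g-14\le\gamma-15$.

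Let $\pi_1:\Sigma_1\ra\bP^1$ be a Hirzebruch surface with ruling $F_1$, a smooth anticanonical curve $J$, and a section $\bar R$ of square $m-2$ meeting $J$ transversally in $m$ points. Put
$$\Gamma_1=\bar R+(g+j)F_1,\qquad \lambda=\Gamma_1|_J,\qquad A=F_1|_J .$$
Then $\deg\lambda=\gamma+1$. Take a general degree two pencil $B$ on $J$, with map $\pi_2$. Let $\Sigma_2=\bP(\pi_{2*}\lambda)\supset J$, with tautological class $\Gamma_2$ and ruling $F_2$. On both surfaces $\Gamma_i^2=\gamma-1$ and $J\sim2\Gamma_i-(\gamma-3)F_i$.

Select $x_1,\ldots,x_j\in\bar R\cap J$. On $\Sigma_2$ blow up their $B$-conjugates. On $\Sigma_1$ blow up the other $m-j$ points of $\bar R\cap J$ and $16-m$ further points. The latter are general subject to the condition that all sixteen points form a divisor
$$\Xi\in|4\lambda-(\gamma-3)(A+B)|.$$
This defines $X_0$. Let $R_1$ be the proper transform of $\bar R$, and $R_2$ that of the $j$ rulings of $\Sigma_2$ through the $x_i$. Then $R=R_1\cup R_2$ is a Cartier tree. The class $\Gamma=(\Gamma_1,\Gamma_2)$ has $\Gamma\cdot R=n-2$, so $L=\Gamma-R$ and $R$ span $\Lambda_{g,n}$. If $e,e'$ lie over two of the further points, the classes $(F_1-e-e',0)$ and $(e+e',F_2)$ pair with $(\Gamma,R)$ as $(1,1)$ and $(1,0)$. Thus Lemma~\ref{lemm:smooth} applies.

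As in \eqref{eqn:pull}, a section of $\cG_0$ is a $\Gamma$-valued form with logarithmic poles along $J$ whose pull-back to $R$ vanishes. Its residue, a section of $\lambda$, therefore vanishes at the $x_i$. It also vanishes on $\Xi$, by the residue theorem on the exceptional curves. As $B$ is general, $\lambda(-\Xi-\sum x_i)$ is nontrivial. The residues thus span a space of dimension at most $(\gamma-15-j)_+$.

Suppose the residue is zero. Then $\alpha_i$ is a section of $\Omega^1_{\Sigma_i}(\Gamma_i)$. It pulls back to zero on the rulings, so $\alpha_i=\sigma_i\,d\pi_i$ with $\sigma_i\in H^0(\Gamma_i-2F_i)$. Each $\sigma_i$ is determined by its restriction to $J$, so $\sigma_1$ determines $\sigma_2$. Now $\sigma_1$ vanishes on $\bar R$ and at the four ramification points of $B$. These lie off $\bar R$ and on distinct rulings. Since $\Gamma_1-2F_1-\bar R=(g+j-2)F_1$, at most $(g+j-5)_+$ dimensions remain. By the choice of $j$,
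$$h^0(\cG_0)\le(\gamma-15-j)_++(g+j-5)_+=c_+ .$$

\subsection{Rational curves of large degree}\label{SS:large}
Assume $n\ge g$ and $g+n\ge45$. We adapt Totaro's method for elliptic surfaces \cite[\S6]{To}. Take an elliptic K3 surface $\pi:S\ra\bP^1$ whose Picard group has as basis the fiber $E$ and two sections $R,P$ with $R\cdot P=n-g$. The lattice is $U\oplus\langle-2(n-g)-4\rangle$, so all fibers are irreducible. Put $L=P+gE$ and $\Theta=P+R+(g+2)E$. If $Z$ is the critical scheme of $\pi$, we have
$$0\ra\cO_S(P+(g-2)E)\ra\cG\ra\mathcal I_Z(\Theta)\ra0 .$$
The first term has no $H^1$.

Write $\pi_*\cO_S(P+R)=\cO(a)\oplus\cO(b)$, where $a\ge b$ and $a+b=n-g-2$. A member of $|P+R-aE|$ contains no fiber and is not twice a section. Its square $-2(a-b)$ is therefore at least $-4$. Hence $b+g-22\ge-1$, and $H^1(\Theta-kE)=0$ for $k\le24$. So $H^0(\Theta)$ surjects onto the sections of $\Theta$ over the union of the singular fibers.

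The scheme $Z$ lies in these fibers. On such a fiber, the ideal of $Z$ twisted by $\Theta$ is the direct image from the normalization of $\cO$ (for a node) or $\cO(-1)$ (for a cusp). Thus $H^0(\Theta)\ra H^0(\cO_Z)$ is onto. It follows that $H^1(\cG)=0$, and $h^0(\cG)=c$.

\subsection{Rational curves of small degree}\label{SS:small}
We use five polarized surfaces $(\bar Y,\bar M)$: the plane, the quadric, the cubic scroll, and the anticanonical del Pezzo surfaces of degree five and six. Their invariants are
$$\begin{array}{r|ccccc} &\sP&\sQ&\sF&\sD_5&\sD_6\\ \hline
k=K^2&9&8&8&5&6\\ \mu=\bar M\cdot J&3&4&5&5&6\\ w=h^0(\Omega^1(\bar M))&0&0&1&0&2\end{array}$$
Choose two of them, and integers $t,j\ge0$. Put
$$o_1=k_1+\mu_1-\mu_2+j,\qquad o_2=k_2+\mu_2-\mu_1-t-j .$$
Let $Y_i$ be the blow-up of $\bar Y_i$ at $o_i$ points of $J$, called \emph{ordinary}, and for $i=1$ at $t$ further points of $J$. Let $T_1$ be the sum of these $t$ further exceptional curves, and $T_2$ the sum of $j$ of the exceptional curves on $Y_2$. Set
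$$M_1=\bar M_1+T_1,\qquad M_2=\bar M_2-T_2,\qquad L=(M_1+J,\,M_2).$$
The values of $o_i$ make $L$ and $\xi=(J,-J)$ classes. The genus of $L$ is $h^0(\bar M_1)+h^0(\bar M_2)-1-j$.

The curve $R_1$ is the proper transform of a rational curve $\bar R\subset\bar Y_1$ of degree $d$. It passes simply through $s$ ordinary points and through the $t$ further points. It is smooth, except for plane curves of degree $3,4,5$. These have singular points of multiplicities $(2)$, $(2,2,2)$, $(3,2,2,2)$, placed at other ordinary points. Let $f$ be the number of ordinary points off $\bar R$. The curve $R_2$ is one of the following:
\begin{itemize}
\item empty, and then $n=d+t$;
\item $T_2$, and then $n=d+t+2j$;
\item a $(-1)$-curve with $M_2\cdot R_2=d'$, and then $n=d+t+1+d'$. It is an exceptional curve if $d'=0$, and otherwise comes from a smooth rational curve of degree $d'$ through $d'-1$ of the points.
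\end{itemize}
Table~\ref{table} gives data for every pair $(g,n)$ not treated so far. In it,
$$\tau_1,\ldots,\tau_5=(1,3,0),\ (1,2,1),\ (2,5,1),\ (2,4,2),\ (2,3,3).$$

\begin{table}[ht]
{\footnotesize
$$\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|l|c|c}
g&n&\bar Y_1,\bar Y_2&j&(d,s,t)&R_2&\text{bound}\\ \hline
\le6&<g&\sP,\sQ&6-g&\tau_n&\emptyset&0\\
6&6,7,8,9&\sP,\sD_5&2&(2,4,0),(3,5,0),(4,4,0),(5,4,0)&T_2&0\\
7&1,2,3&\sP,\sD_5&1&\tau_n&\emptyset&0\\
7&4&\sP,\sD_5&1&(2,5,0)&T_2&0\\
7&5,6,7,8&\sP,\sD_5&1&(2,4,1),(3,5,1),(4,4,1),(5,4,1)&T_2&0,0,0,1\\
8&1,\ldots,5&\sP,\sD_5&0&\tau_n&\emptyset&0,0,1,0,1\\
8&6,7&\sP,\sD_5&0&(3,4,2)&d'=n-6&n-5\\
9&1,2,3,4&\sQ,\sD_5&0&(1,2,0),(2,4,0),(2,3,1),(3,5,1)&\emptyset&0,1,0,2\\
9&5,\ldots,8&\sQ,\sD_5&0&(3,4,1)&d'=n-5&n-3\\
10&1,2,3&\sF,\sD_5&0&(1,2,0),(2,3,0),(3,5,0)&\emptyset&1,1,3\\
10&4,\ldots,9&\sF,\sD_5&0&(3,4,0)&d'=n-4&n-1\\
12&1,\ldots,6&\sD_6,\sD_5&0&(n,n,0)&\emptyset&n+3\\
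12&7,\ldots,11&\sD_6,\sD_5&0&(6,5,0)&d'=n-7&n+3
\end{array}$$}
\caption{The remaining pairs. The last column equals $c_++\epsilon$.}\label{table}
\end{table}

We check that these models exist. In each row $R_1\cdot J=R_2\cdot J$. There are ordinary exceptional curves $e,e'\subset Y_1$ with $R_1\cdot e=R_1\cdot e'+1$, and an exceptional curve $e''\subset Y_2$ outside $T_2$. Pairing $(R,L,\xi)$ with
\begin{equation}\label{eqn:test}
(e-e',0),\qquad(e,e''),\qquad(e,0)
\end{equation}
gives a unimodular triangular matrix. So $\langle R,L,\xi\rangle$ is primitive, and the first two vectors verify the hypothesis of Lemma~\ref{lemm:smooth}.

Varying the embedding $J\subset\bar Y_i$ and the points realizes any degree-preserving restriction map $\psi_i:\Pic(Y_i)\ra\Pic(J)$ that kills no root of $\bar Y_i$ and no difference of exceptional curves. Take $J,\psi_1,\psi_2$ very general subject to the gluing of $R,L,\xi$. Then only their combinations glue. On each side $J$, $M_i$ and the components of $R_i$ are linearly independent. Hence $\psi_2$ is injective. If $R_2$ is empty, $\psi_1$ is very general with kernel $\bZ R_1$; otherwise it is very general. So $\bar R$ exists and is general of its type, with general points chosen on it, and $R_1\cup R_2$ is a Cartier tree.

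Put $\cB_i=\Omega^1_{Y_i}(\log(J+R_i))\otimes M_i$. Restriction to $Y_2$ gives
\begin{equation}\label{eqn:blocks}
0\ra\cB_1\ra\cG_0\ra\cB_2\ra0 .
\end{equation}
A section of $\cB_1$ has residues $u\in H^0(J,\bar M_1)$ and $\rho\in H^0(R_1,\bar M_1)$. Indeed, at the $t$ further points $J+\bar R$ has normal crossings, and the form descends to $\bar Y_1$ by Hartogs' theorem. If $u=\rho=0$, the section comes from $H^0(\Omega^1_{\bar Y_1}(\bar M_1))$. The residue theorem on the exceptional curve $e_p$ over an ordinary point gives
\begin{equation}\label{eqn:sum}
u(p)+\sum_{x\in R_1\cap e_p}\rho(x)=0 .
\end{equation}
Thus $u$ vanishes at $f$ points, and if $u=0$ then $\rho$ vanishes at $s$ points. When $f=\mu_1$ the $f$ points do not form a divisor of $\bar M_1|_J$, by the description of $\ker\psi_1$. Therefore
\begin{equation}\label{eqn:b1}
h^0(\cB_1)\le w_1+(\mu_1-f)_++(d+1-s)_+ .
\end{equation}
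If $R_2$ is empty or $T_2$, then $\cB_2\subset\Omega^1_{Y_2}(\log J)\otimes\bar M_2$, and likewise
\begin{equation}\label{eqn:b2}
h^0(\cB_2)\le w_2+(\mu_2-o_2)_+ .
\end{equation}
In the third case the residue along $R_2$ adds at most $d'+1$. These inequalities give the last column whenever $\bar R$ is smooth.

Now let $\bar R$ be a singular plane curve. Regard $u$ as a linear form and put $\sigma=\rho+u\in H^0(\cO_{\bP^1}(d))$. At an ordinary point of multiplicity $m_p$, equation \eqref{eqn:sum} reads
\begin{equation}\label{eqn:trace}
\sum_{x\in R_1\cap e_p}\sigma(x)=(m_p-1)\,u(p).
\end{equation}
For $d=3$ four simple points force $\sigma=0$. Then $u$ vanishes at the node and at $f\ge2$ general points, so $h^0(\cB_1)=0$.

For $d=4,5$ let $V$ be the space of those $\sigma$ for which some $u$ satisfies \eqref{eqn:trace} at the singular points. The three double points determine $u$. If $\sigma$ is the pull-back of a linear form $v$, they give $u=2v$; for $d=5$ the triple point then requires $v$ to vanish there. So in both cases $\dim V\le5$, and the map $\sigma\mapsto u$ on $V$ has kernel of dimension at most four. The four general simple points cut $V$ down to dimension at most one, and this kernel to zero. Hence $h^0(\cB_1)\le1$, and $h^0(\cB_1)=0$ if $f\ge1$. Only $(g,n)=(7,8)$ has $f=0$.

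This establishes the table. It proves Proposition~\ref{prop:bound} for $g\le10$ and $g=12$.

\subsection{Forms without poles}\label{SS:regular}
We prove Lemma~\ref{lemm:regular}. By Lemmas~\ref{lemm:rank2} and \ref{lemm:smooth}, we need a suitable $X_0$ with a nef line bundle $\Gamma$ of genus $\gamma$ and a line bundle $\beta$ with $\beta^2=-2$ and $\beta\cdot\Gamma=d$. The limit of $\Omega^1_S(\Gamma)$ must have at most $2\gamma-22$ independent sections.

For $\gamma\ge15$ take the scrolls $\bP(\pi_{i*}\lambda)$ for general $\lambda,A,B$, and blow up all sixteen points on $\Sigma_1$. Put
$$\beta=(vF_1+e_1-e_2,\ vF_2)\quad\text{or}\quad\beta=((v+1)F_1-e_1-e_2,\ vF_2)$$
according as $d=2v$ or $d=2v+1$. The points can be chosen distinct and such that $\beta$ glues. The classes $(e_3-e_1,0)$ and $(F_1-e_3-e_4,0)$ verify the hypothesis of Lemma~\ref{lemm:smooth}. As in Section~\ref{SS:scroll}, the residues span at most $\gamma-15$ dimensions. A form without residue is determined by its pull-back to $J$, a section of $\lambda$ vanishing at the eight ramification points of $A$ and $B$. This adds at most $\gamma-7$.

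For $\gamma=11,13,14$ use Section~\ref{SS:small} with $t=j=0$, without poles along $R$, and with $\Gamma=(M_1+J,M_2)$. The pairs are
$$(\sD_5,\sD_5),\qquad(\sD_6,\sD_6),\qquad(\sD_5,\sD_5').$$
Here $\sD'_5$ is the quintic del Pezzo surface polarized by $-K$ plus a conic. It has $\mu=7$, and $w=4$ by Riemann--Roch, since ample twists of $\Omega^1$ on this surface have no higher cohomology \cite[Thm.~2.1]{To}. The values of $(o_1,o_2)$ are $(5,5),(6,6),(3,7)$. The class $\Gamma$ is nef because $J^2\ge0$ on $Y_1$.

On $Y_2$ put $\phi=-K_{\bar Y_2}-e_1-\cdots-e_{k_2}$, an isotropic class of degree $\mu_2\le7$. Let $\beta_0$ be $e_1-e_2$ or $\pm(C-e_1-\cdots-e_r)$, where $C\subset\bar Y_2$ is a smooth rational curve with $C\cdot J=r\le3$. These $(-2)$-classes are orthogonal to $\phi$ and $J$, and their degrees include $0,\pm1,\pm2,\pm3$. So some $\beta=(0,\beta_0+v\phi)$ has degree $d$.

Two of the $e_i$ have coefficients in $\beta$ differing by one. The argument following \eqref{eqn:test} therefore applies with the sides exchanged, and the only classes on one side restricting trivially to $J$ are the multiples of $\beta$. Applying \eqref{eqn:b2} to both sides gives the bounds $0$, $4$ and $6$, as required.

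\subsection{Two rational elliptic surfaces}\label{SS:elliptic}
We prove Lemma~\ref{lemm:tetra}. Blow up $\sD_5$ in the base points of a general anticanonical pencil containing $J$. We get $\pi:Y_1\ra\bP^1$, with irreducible fibers and a set $Z$ of twelve nodes. Let $M_1$ be the pull-back of $-K_{\sD_5}$ and let $\lambda=M_1|_J$. The bundle $\cB_1=\Omega^1_{Y_1}(\log J)\otimes M_1$ has $h^0\le1$, since residues vanish at the five base points. In the sequence
$$0\ra\cO(M_1-J)\ra\cB_1\ra\mathcal I_Z(M_1+J)\ra0$$
the first term has $h^0=1$ and $h^1=0$. So the rank five bundle $\pi_*\mathcal I_Z(M_1+J)$ has no sections. Its Euler characteristic is $11-12=-1$, so it is $\cO(-1)^4\oplus\cO(-2)$. Thus $h^0(\mathcal I_Z(M_1+2J))=4$. The pull-back
$$H^0(Y_1,\Omega^1(M_1+J))\ra H^0(J,\omega_J\otimes\lambda)\simeq\C^5$$
factors through this space, so its image $W$ is a proper subspace.

Embed $J$ in the plane with hyperplane class $\ell$, and blow up seven of its points to get $\bar Y_2$. Choose these data general subject to $M_2:=4\ell-e_1-\cdots-e_7$ restricting to $\lambda$. The sections of $\Omega^1_{\bar Y_2}(M_2)=T_{\bar Y_2}(\ell)$ are those of $T_{\bP^2}(1)$ vanishing at the seven points. They form a line $\C\alpha$: we have $h^0(T_{\bP^2}(1))=15$, and by the Koszul complex a general section is determined by its seven zeros.

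The pull-back of $\alpha$ to $J$ is nonzero. Otherwise $\alpha$ would be a section of $\Omega^1_{\bar Y_2}(\log J)(\ell)$, which has none by the residue argument. Translations by $J[5]$ preserve $\lambda$ and act irreducibly on $\bP H^0(\lambda)$. Hence for general data $\alpha|_J\notin W$.

Choose a section $R_1\subset Y_1$ with $M_1\cdot R_1=n-3$, a number between $0$ and $9$. To find one, blow up only four of the five base points. On this del Pezzo surface of degree one there are $(-1)$-curves of each $M_1$-degree $d'\le5$, and the Bertini involution changes $d'$ to $10-d'$.

Let $p=R_1\cap J$. Obtain $Y_2$ by blowing up $\bar Y_2$ at $p$ and at the point $p'$ that makes $N_{J/Y_2}$ trivial. On $X_0$ put
$$\Gamma=(M_1+J,M_2),\qquad E=(J,0),\qquad R=R_1\cup e_p .$$
Then $E$ is nef, and $L=\Gamma-R$, $E$, $R$ span $\Lambda'$. The lattice $\langle E,R\rangle$ is unimodular, and $(0,e_1-e_{p'})$ is orthogonal to it and has degree one on $\Gamma$. So Lemma~\ref{lemm:smooth} applies.

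The bundle $\cB_2=\Omega^1_{Y_2}(\log J)\otimes M_2$ has $h^0\le1+3$, since residues vanish at $p$ and $p'$. Its section $\alpha$ does not extend to $X_0$, because $\alpha|_J\notin W$. The analogue of \eqref{eqn:blocks} gives $h^0(\Omega^1_S(\Gamma))\le4=\chi(\Omega^1_S(\Gamma))$, which proves the lemma.

\section{The remaining degrees}

\begin{theo}\label{theo:degree}
The morphism $\varphi_{g,n}$ is birational if and only if $(g,n)=(9,3)$.
\end{theo}
\begin{proof}
We may assume $n=21-2g$. For $g=9$ we have $\varphi_{9,3}=\widehat\varphi_{9,3}$, and Theorem~\ref{theo:unique} applies. For $g=8,10$ the map is not dominant. For $g=7$ its degree is $71$ \cite[Rem.~8]{HT}.

Let $g\le6$, and let $\Delta$ be the diagonal divisor in the $n$th symmetric power of the universal curve. We show that its valuation has two extensions to the function field of $\cP_{g,n}$. The first comes from the smooth curves $D$ tangent to $R$ on a general surface. There the map is \'etale, by \eqref{eqn:kernel} and Proposition~\ref{prop:bound}. So this divisor dominates both $\Delta$ and $\cF_{g,n}$.

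For the second we construct a K3 surface with Picard lattice
$$\begin{array}{r|ccc}&L_0&C&R\\ \hline L_0&2g-2&1&n-2\\ C&1&-2&2\\ R&n-2&2&-2\end{array}$$
such that $C$ and $R$ are transverse smooth rational curves, and $H^0(\cG)=0$ for $L=L_0+C$.

For $g\le5$ use Section~\ref{SS:scroll}, where $m-j=6$. Let $y,y',y''$ be three of the six points blown up on $\bar R$. Since $|\bar R|$ cuts a complete series on $J$, we can arrange that $y+y'\in|B|$ with $B$ and the $x_i$ still general. The bound is unchanged. Take $C=e_y\cup F_2\cup e_{y'}$, where $F_2$ is the ruling through $y$ and $y'$. The additional class $(e_y-e_{y''},0)$ lets us apply Lemma~\ref{lemm:smooth}.

For $g=6$ start from the model for $(6,7)$ in Table~\ref{table}, with polarization $L_0$. Specialize it so that a line $C$ joins one simple point $p$ to two of the three points off $\bar R$. Here the additional class is a difference of exceptional curves over those three points. Allow a pole along $C$, with residue $\rho_C$. The other four simple points give $\sigma=0$, and the two points of $C$ off $\bar R$ give $\rho_C=-u$. Then $u$ vanishes at $p$, at the node, and at the third point, so $u=0$. Thus $\Omega^1_S(\log(R+C))(L_0)$ has no sections. It is a subsheaf of $\cG$ with quotient $\cO_C(-1)$, so $H^0(\cG)=0$.

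Apply Lemma~\ref{lemm:rank3} with $E=C+R$ and $k=n-1$; the discriminant is $2k^2$. We get a smooth $D_0\in|L_0|$ transverse to $C\cup R$. For $D=D_0\cup C$, the stable curve $(D;D\cap R)$ has a rational tail with two marked points. It lies on the boundary divisor of $\overline{\cM}_{g,n}/\fS_n$ that defines the same valuation as $\Delta$.

Since $H^1(L)=0$, the deformations of $(S,D,R)$ form a smooth space of dimension $18+g$, whose general member lies in $\cP_{g,n}$. By \eqref{eqn:kernel} this space is \'etale over the stack of stable curves. Over the boundary divisor the class $C$ stays algebraic. We obtain an extension of the valuation of $\Delta$ which is nontrivial on the function field of $\cF_{g,n}$. It differs from the first, so $\deg\varphi_{g,n}\ge2$.
\end{proof}

\end{document}
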